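\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[Electrodynamic two-body problem for charges of either sign]{The Electrodynamic Two-Body Problem on the Straight Line for Charges of Either Sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fokker-Schwarzschild-Tetrode equations describe point charges that interact through advanced and retarded forces. For two like charges on a straight line, Deckert and Hinrichs constructed solutions on a half-line of time from a prescribed trajectory strip. We remove the restriction on the signs. For opposite charges we prove: 1) Arbitrary positions and velocities, with no strip and no smallness condition, are attained by a solution that exists for all times and conserves energy and momentum through its collisions; 2) Strip data admit such a conservative solution under an explicit condition with a sharp constant; 3) Collisions occur at the speed of light, at a rate that involves the exponent $\log_2(m_a/m_b)$. Finally, we show that uniqueness fails. The number of solutions with given positions and velocities is unbounded, and for like charges even a strip need not determine the solution.
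\end{abstract}

\maketitle

\section{Introduction and Main Results}

In the electrodynamics of Fokker, Schwarzschild and Tetrode (FST), later developed by Wheeler and Feynman \cite{Fokker,WF}, point charges act on each other directly along their forward and backward light cones. Consider two charges $e_a,e_b$ with masses $m_a,m_b>0$ that move on a straight line along trajectories $a(t)>b(t)$, and let the speed of light be one. In terms of the rapidities $\theta_a=\operatorname{artanh}\dot a$, $\theta_b=\operatorname{artanh}\dot b$ and the constants $\kappa_{a/b}=e_ae_b/m_{a/b}$, the equations of motion are
\begin{equation}\label{FST}
\begin{split}
\frac{\mathrm d}{\mathrm dt}\sinh\theta_a(t)&=\frac{\kappa_a}2\left[\frac{e^{2\theta_b(t_2^-)}}{(a(t)-b(t_2^-))^2}+\frac{e^{-2\theta_b(t_2^+)}}{(a(t)-b(t_2^+))^2}\right],\\
\frac{\mathrm d}{\mathrm dt}\sinh\theta_b(t)&=-\frac{\kappa_b}2\left[\frac{e^{-2\theta_a(t_1^-)}}{(a(t_1^-)-b(t))^2}+\frac{e^{2\theta_a(t_1^+)}}{(a(t_1^+)-b(t))^2}\right].
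\end{split}
\end{equation}
The advanced and retarded times solve
\[
t_1^\pm=t\pm|a(t_1^\pm)-b(t)|,\qquad t_2^\pm=t\pm|a(t)-b(t_2^\pm)|.
\]
Since the force depends on the future, even local existence does not follow from the theory of ordinary or retarded differential equations.

The existence theorems for \eqref{FST} that we know of concern like charges. Driver \cite{Driver2} obtained a unique symmetric solution for identical charges that are initially at rest and far apart; see also \cite{Hoag}. Bauer \cite{Bauer} constructed global solutions with prescribed asymptotic data, and a shorter proof was given in \cite{BDDH}. For data at finite times without a smallness condition, the reference result is due to Deckert and Hinrichs. Their \emph{strip data} are
\begin{equation}\label{strip}
\begin{gathered}
a(0)=a_0,\qquad \dot a(0)=\dot a_0\in{]-1,1[},\qquad b|_{[T^-,T^+]}=b_0\in C^1,\\
\text{where}\quad b_0<a_0,\quad \|\dot b_0\|_\infty<1,\quad T^\pm=\pm(a_0-b_0(T^\pm)).
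\end{gathered}
\end{equation}
They prove \cite[Theorem 1.1]{DH} that for $e_ae_b>0$ all such data are attained by subluminal trajectories $a>b$ which satisfy the first equation in \eqref{FST} for $t\ge0$ and the second for $t\ge T^+$. They leave uniqueness open. They also leave open the existence of solutions on all of $\R$ for \emph{Newtonian data}
\begin{equation}\label{newton}
a(0)>b(0),\qquad \dot a(0),\dot b(0)\in{]-1,1[},
\end{equation}
and identify the velocity factors $e^{\pm2\theta}$ as the obstacle. For opposite charges of equal mass, Hollander and De Luca \cite{HL2} derived a regularized equation and computed collision orbits numerically. The purely retarded problem with given histories was treated for both signs by Driver \cite{Driver1}.

Opposite charges collide, so we first say what a solution is. An \emph{arc} is a pair of $C^2$ trajectories $a>b$ with speeds below one on an interval $]T_0,T_1[$, $-\infty\le T_0<T_1\le\infty$, such that all times $t_i^\pm$ exist in this interval, \eqref{FST} holds, and $a-b\to0$ at each finite endpoint. A \emph{half-arc} with data \eqref{strip} is defined in the same way, except that $a$ lives on $[0,T_1[$ and $b\in C^1$ on $[T^-,T_1[$, where $T_1>T^+$, and the second equation is required only for $t\ge T^+$. Thus \cite{DH} provides half-arcs with $T_1=\infty$.

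A \emph{solution on $\R$} is a pair of $C^1$ trajectories whose collision times do not accumulate and cut it into arcs and mirror images ($x\mapsto-x$) of arcs. For a \emph{solution on the half-line}, the first piece is a half-arc. The light cones of a point of one piece meet the other world line only within that piece. Hence the FST equations hold classically at all times except the collision times. Each piece has a conserved energy-momentum vector $P$, whose components $P_\pm$ (energy $\pm$ momentum) are given in \eqref{P} below. A solution is \emph{conservative} if all its pieces have the same $P$.

\begin{theorem}[Existence]\label{thm:ex}
Let the masses be arbitrary and $e_ae_b\neq0$.
\begin{enumerate}
\item[a)] All strip data \eqref{strip} are attained by a half-arc, and this half-arc extends to a solution on the half-line.
\item[b)] If $e_ae_b<0$, all Newtonian data \eqref{newton} are attained by a conservative solution on $\R$. It is smooth between collisions, and it either has exactly one collision or is periodic up to a translation.
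\end{enumerate}
\end{theorem}

For like charges, a) is the theorem of \cite{DH}. The reason behind b) is that attraction bends the trajectories in the favorable direction: in the future, the advanced velocity factors are bounded by their initial values, and in the past the retarded ones are.

The extension in a) need not be conservative. The next result says exactly when it can be chosen so. For $P$ time-like or zero, let $\mu:=\operatorname{sgn}(P_+)\sqrt{P_+P_-}$ be the signed total mass.

\begin{theorem}\label{thm:P}
Let $e_ae_b<0$.
\begin{enumerate}
\item[a)] The vector $P$ of an arc is time-like or zero, and every such vector occurs. An arc has a collision at both ends if and only if $\mu<m_a+m_b$.
\item[b)] A half-arc extends to a conservative solution on the half-line if and only if its $P$ is time-like or zero. This holds for every half-arc whose data satisfy
\begin{equation}\label{cond}
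|T^\pm|\,e^{\pm\theta_b(T^+)}\ge|\kappa_b|\qquad\text{for both signs.}
\end{equation}
It holds for no half-arc if $b_0$ is constant, $T^+=|T^-|<|\kappa_b|$, and $\dot a_0$ is sufficiently close to $-1$.
\end{enumerate}
\end{theorem}

All collisions follow the same law. We write $X\asymp Y$ if $X/Y$ stays between two positive constants.

\begin{theorem}\label{thm:coll}
Let $e_ae_b<0$ and $\nu:=\log_2(m_a/m_b)$. If an arc or half-arc has $T_1<\infty$, then $\dot a\to-1$ and $\dot b\to1$ as $s=T_1-t\downarrow0$, and
\[
1-\dot a^2\asymp s\,|\log s|^{\nu},\qquad 1-\dot b^2\asymp s\,|\log s|^{-\nu}.
\]
\end{theorem}

One would like to add uniqueness to Theorem \ref{thm:ex}. This is impossible in both parts.

\begin{theorem}\label{thm:many}
Let $e_ae_b<0$. There is $c>0$ such that, for all sufficiently large $L$, any Newtonian data with
\[
a(0)-b(0)=e^{-L},\qquad |\theta_a(0)+L/2|\le L^{1/3},\qquad|\theta_b(0)-L/2|\le L^{1/3}
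\]
are attained by at least $c\log L$ arcs with pairwise different $\mu$.
\end{theorem}

By Theorem \ref{thm:coll}, every arc enters this set of data shortly before a collision. So the number of arcs that share its positions and velocities at time $t$ tends to infinity as $t\uparrow T_1$. Our last result lies in the original setting of \cite{DH}.

\begin{theorem}\label{thm:two}
Let $e_ae_b>0$ and let $m_b/m_a$ be sufficiently large. Then there are strip data, with a smooth strip, that are attained by at least two half-arcs with $T_1=\infty$.
\end{theorem}

Bifurcations of global solutions for like charges at high energy were observed numerically in \cite{KNU}. We do not decide whether strip data determine the half-arc for the remaining mass ratios, or for opposite charges.

\section{Proof of Theorem \ref{thm:ex}}

Put $k:=-2e_ae_b$ and $d:=a-b$. Except in Section \ref{sec:two} we assume $k>0$. The equations are invariant under translations and boosts. They are also invariant under time reversal, and under $x\mapsto-x$ combined with an exchange of the two charges. The words ``by symmetry'' refer to the last two operations.

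We solve a truncated equation with the Schauder-Tychonoff theorem: a continuous self-map of a nonempty compact convex subset of a locally convex space has a fixed point. Then we remove the truncation.

Let $\mathcal X$ be the metrizable space of pairs of $1$-Lipschitz functions on $\R$, with locally uniform convergence. Call $(a,b)\in\mathcal X$ \emph{admissible} if $a$ is concave, $b$ is convex, $d(0)>0$, and both are $C^1$ with speeds below one on the interval $J:=\{d>0\}$. Let $F_a,F_b$ denote the moduli of the right-hand sides of \eqref{FST}.

\begin{lemma}\label{lem:times}
For an admissible pair and $t\in J$, the times $t_i^\pm$ exist uniquely in $J$, and $|t_i^\pm-t|\ge d(t)/2$. If admissible pairs converge in $\mathcal X$ to an admissible pair, then their velocities, the times $t_i^\pm$, and $F_a,F_b$ converge locally uniformly on the interval $J$ of the limit.
\end{lemma}

\begin{proof}
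By symmetry it suffices to consider $t_2^+$. It is the zero of $s\mapsto a(t)-(s-t)-b(s)$. This function equals $d(t)$ at $s=t$, and for $s\ge t$ its slope lies between $-2$ and $-1-\dot b(t)<0$. If $T_1:=\sup J$ is finite, its value at $T_1$ is $a(t)-(T_1-t)-a(T_1)<0$. This gives the first claim. Convex functions that converge to a $C^1$ function do so locally in $C^1$. Since the zero is simple, the second claim follows.
\end{proof}

The truncated equations are
\begin{equation}\label{trunc}
\frac{\mathrm d}{\mathrm dt}\sinh\theta_a=-\min\{F_a,nd\},\qquad\frac{\mathrm d}{\mathrm dt}\sinh\theta_b=\min\{F_b,nd\}\qquad\text{on }J.
\end{equation}
For finite $n$ we extend their right-hand sides by zero outside $J$. For $n=\infty$ they say that the restriction of $(a,b)$ to $J$ is an arc.

\begin{lemma}\label{lem:comp}
Let admissible pairs $(a_j,b_j)$ solve \eqref{trunc} with $n=n_j\to\infty$, where $n_j=\infty$ is allowed. Suppose that their Newtonian data converge to data satisfying \eqref{newton}. Then a subsequence converges in $\mathcal X$ to an admissible pair whose restriction to $J$ is an arc with these data.
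\end{lemma}

\begin{proof}
By the Arzel\`a-Ascoli theorem we may assume convergence to some $(a,b)\in\mathcal X$, with $a$ concave and $b$ convex. Fix $T>0$ with $d(T)>0$. There is $\delta>0$ such that $d_j\ge2\delta$ on $[0,T]$ for large $j$, so all delays there are at least $\delta$. We drop the index $j$. Since $\theta_a$ decreases and $\theta_b$ increases, for $t\in[0,T]$ the advanced factors satisfy
\[
e^{-2\theta_b(t_2^+)}\le e^{-2\theta_b(0)},\qquad e^{2\theta_a(t_1^+)}\le e^{2\theta_a(0)}.
\]
With $t':=\max\{0,t-\delta\}$, the retarded factors satisfy
\[
e^{2\theta_b(t_2^-)}\le e^{2\theta_b(t')},\qquad e^{-2\theta_a(t_1^-)}\le e^{-2\theta_a(t')}.
\]
Induction over intervals of length $\delta$ now bounds $F_a,F_b,\theta_a,\theta_b$ on $[0,T]$, uniformly in $j$. By symmetry the same holds for negative times. Hence the limit is admissible. On each compact subset of $J$ the truncation is inactive for large $j$, and Lemma \ref{lem:times} lets us pass to the limit in the integrated equations.
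\end{proof}

Later we need an intermediate value theorem for families of arcs. As arcs are not unique, we build it into the existence proof.

\begin{proposition}\label{prop:ex}
All Newtonian data are attained by an arc. More generally, let Newtonian data depend continuously on $\lambda\in\Lambda=[0,1]^m$. Let $\Sigma\subset\Lambda\times\mathcal X$ consist of those $(\lambda,a,b)$ for which $(a,b)$ is admissible and restricts on $J$ to an arc with the data belonging to $\lambda$. Suppose that $\Phi:\Sigma\to\R^m$ is continuous, with $\Phi_i<0$ wherever $\lambda_i=0$ and $\Phi_i>0$ wherever $\lambda_i=1$. Then $\Phi$ has a zero.
\end{proposition}

\begin{proof}
The first claim is the case $m=0$ of the following argument. By Lemma \ref{lem:comp}, $\Sigma$ is closed, so Tietze's theorem extends $\Phi$ continuously to $\Lambda\times\mathcal X$. Let $D$ be the largest initial distance. Let $K_n\subset C(\R)$ consist of the locally Lipschitz functions $y$ with $y(0)=0$ and $0\le\dot y\le n(D+2|t|)$. This set is convex, and compact for locally uniform convergence.

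To $(\lambda,y_a,y_b)\in\Lambda\times K_n^2$ assign the admissible pair with the data belonging to $\lambda$ and with
\[
\sinh\theta_a=\sinh\theta_a(0)-y_a,\qquad\sinh\theta_b=\sinh\theta_b(0)+y_b.
\]
With $\Pi$ the nearest-point projection onto $\Lambda$, consider
\[
(\lambda,y_a,y_b)\mapsto\Big(\Pi\big(\lambda-\Phi(\lambda,a,b)\big),\ \int_0^{\,\cdot}\min\{F_a,nd\}\dd t,\ \int_0^{\,\cdot}\min\{F_b,nd\}\dd t\Big).
\]
This is a self-map of $\Lambda\times K_n^2$. Along a convergent sequence the integrands converge pointwise: on $J$ by Lemma \ref{lem:times}, and outside $J$ because they are at most $n\max\{d,0\}$. So the map is continuous by dominated convergence, and it has a fixed point.

By Lemma \ref{lem:comp}, these fixed points accumulate, as $n\to\infty$, at a point of $\Sigma$ with $\lambda=\Pi(\lambda-\Phi)$. The sign conditions exclude $\lambda\in\partial\Lambda$. Therefore $\Phi=0$ there.
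\end{proof}

\begin{lemma}\label{lem:half}
All strip data are attained by a half-arc.
\end{lemma}

\begin{proof}
Repeat the construction without $\lambda$. Take $y_a$ on $[0,\infty[$, take $y_b$ on $[T^+,\infty[$ with $y_b(T^+)=0$, and put $b=b_0$ on the strip and $\sinh\theta_b=\sinh\theta_b(T^+)+y_b$ afterwards. Let $J=[0,T_1[$ be the maximal interval on which $d>0$. We have $b_0(t)\le a_0-t$ on $[0,T^+]$. Hence $T_1>T^+$ whenever $a$ is subluminal on $J$, and then $d\le0$ after $T_1$ by concavity.

Lemma \ref{lem:times} remains true for $t_2^\pm$ on $J$ and for $t_1^\pm$ on $[T^+,T_1[$, because the definition of $T^\pm$ gives $t_2^-\ge T^-$, $t_2^+\ge T^+$ and $t_1^-\ge0$. In the proof of Lemma \ref{lem:comp}, the advanced factors are now bounded by $e^{-2\theta_b(T^+)}$ and $e^{2\theta_a(0)}$. Retarded factors on the strip are bounded by the data. The rest is unchanged.
\end{proof}

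To study collisions we use the light-cone coordinates $u=t-x$, $v=t+x$. Their use in this problem goes back to Staruszkiewicz; see \cite{HL1}. Write the world line of $a$ as $v=A(u)$ or $u=\alpha(v)$, and that of $b$ as $v=B(u)$ or $u=\beta(v)$. Then $A'=e^{2\theta_a}$ and $B'=e^{2\theta_b}$. The positive functions
\[
R(u):=A(u)-B(u),\qquad S(v):=\beta(v)-\alpha(v)
\]
are twice the delays. For each charge put $p=me^{\theta}$ and $q=me^{-\theta}$. Since $\frac{\mathrm d}{\mathrm dt}(m\sinh\theta)=\mathrm dp/\mathrm dv=-\mathrm dq/\mathrm du$, equations \eqref{FST} become, for either sign of $k$,
\begin{equation}\label{null}
\begin{aligned}
\frac{\mathrm dq_a}{\mathrm du}&=k\Big[\frac{B'}{R^2}+\frac{\beta'(A)}{S(A)^2}\Big],&
\frac{\mathrm dp_a}{\mathrm dv}&=-k\Big[\frac{B'(\alpha)}{R(\alpha)^2}+\frac{\beta'}{S^2}\Big],\\
\frac{\mathrm dq_b}{\mathrm du}&=-k\Big[\frac{A'}{R^2}+\frac{\alpha'(B)}{S(B)^2}\Big],\qquad&
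\frac{\mathrm dp_b}{\mathrm dv}&=k\Big[\frac{A'(\beta)}{R(\beta)^2}+\frac{\alpha'}{S^2}\Big].
\end{aligned}
\end{equation}
The energy-momentum of \cite{Fokker,WF} takes the form
\begin{equation}\label{P}
\begin{aligned}
P_-&=q_a(u)+q_b(u)-\frac k{R(u)}-kI_-(u),\qquad& I_-(u)&:=\int_{B(u)}^{A(u)}\frac{\alpha'\beta'}{S^2}\dd v,\\
P_+&=p_a(v)+p_b(v)-\frac k{S(v)}-kI_+(v),& I_+(v)&:=\int_{\alpha(v)}^{\beta(v)}\frac{A'B'}{R^2}\dd u.
\end{aligned}
\end{equation}
As $I_-'=\beta'(A)/S(A)^2-\alpha'(B)/S(B)^2$, equations \eqref{null} show that $P_-$ is constant, and the same computation applies to $P_+$. On a half-arc this holds from the endpoint of the strip onwards. The boost $(u,v)\mapsto(e^{-\omega}u,e^\omega v)$ adds $\omega$ to the rapidities and multiplies $P_\pm$ by $e^{\pm\omega}$. Time reversal exchanges $P_+$ and $P_-$, and so does, by definition, passing to the mirror image.

\begin{lemma}\label{lem:coll}
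If an arc or half-arc has $T_1<\infty$, then towards this collision
\[
q_a=\frac kR+O(1),\qquad p_b=\frac kS+O(1),\qquad p_a,\ q_b,\ I_\pm\to0.
\]
In particular, $\dot a\to-1$ and $\dot b\to1$.
\end{lemma}

\begin{proof}
We have $R,S\to0$, and $p_a,q_b$ decrease. Since $I_\pm\ge0$, \eqref{P} gives $q_a\ge k/R-C$ and $p_b\ge k/S-C$. Thus $p_a,q_b\to0$ and $\beta'=m_b^2/p_b^2\le CS^2$. It follows that $I_-\le C(\alpha(A)-\alpha(B))\to0$, and likewise $I_+\to0$. Now use \eqref{P} again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
b) Proposition \ref{prop:ex} provides an arc. It is smooth because \eqref{FST} gains one derivative. Since $d$ is positive and strictly concave, at least one end is a collision. Reflect the arc in the collision point, reversing both $t$ and $x$. The result is the mirror image of an arc and has the same $P$. The reflection preserves velocities, so by Lemma \ref{lem:coll} the two pieces join to $C^1$ trajectories. If the arc has one finite end, we are done. Otherwise we repeat the reflection. The resulting solution is invariant under twice the translation from one collision to the next.

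a) For like charges we cite \cite{DH}. For opposite charges take the half-arc of Lemma \ref{lem:half}. If $T_1<\infty$, append a translate of the part of a solution from b) that follows a collision with $\dot a=-1$. By Lemma \ref{lem:coll} the trajectories are $C^1$.
\end{proof}

\section{Proof of Theorem \ref{thm:P}}

We compute $P$ in three ways: at infinity, between two collisions, and from the data.

\begin{lemma}\label{lem:esc}
If an arc or half-arc has $T_1=\infty$, then $\theta_a,\theta_b$ have finite limits and $P_\pm=m_ae^{\pm\theta_a(\infty)}+m_be^{\pm\theta_b(\infty)}$. In particular, $P$ is time-like and $\mu\ge m_a+m_b$.
\end{lemma}

\begin{proof}
For large times $d$ is concave and positive, so $\dot d\ge0$. By monotonicity, $\theta_b(s)\le\theta_a(t)$ for all large $s,t$. Hence the limits exist and $S$ is eventually nondecreasing. All delays at time $t$ are then comparable with $d(t)$. We have $d\to\infty$, since otherwise $F_a$ would stay above a positive constant. As $R(u)$ and $S(B(u))$ belong to the same point of $b$, they are comparable. So $I_-\le CR/S(B)^2\to0$, and likewise $I_+\to0$. The claim follows from \eqref{P}.
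\end{proof}

The next formula is a virial identity, reminiscent of Schild's formula for the energy of circular orbits \cite{Schild}. The collisions contribute the term $-k$.

\begin{lemma}\label{lem:vir}
Let an arc have two collisions, separated by $(\Delta u,\Delta v)$, and let $\tau_a,\tau_b$ be the proper times of the charges between them. Then
\[
P_-\Delta v=P_+\Delta u=m_a\tau_a+m_b\tau_b-k.
\]
In particular, $P$ is time-like or zero, and $\mu\le m_a+m_b-k/(T_1-T_0)$.
\end{lemma}

\begin{proof}
Put
\[
K(u):=q_aA+q_bB-\frac{kB}R-k\int_B^A\frac{v\,\alpha'\beta'}{S^2}\dd v.
\]
From \eqref{null} and $(B/R)'=(AB'-BA')/R^2$ we get $K'=q_aA'+q_bB'=m_a\sqrt{A'}+m_b\sqrt{B'}$. So the total increase of $K$ is $m_a\tau_a+m_b\tau_b$. Moreover,
\[
K-AP_-=k-q_bR+O(RI_-),\qquad K-BP_-=q_aR+O(RI_-).
\]
By Lemma \ref{lem:coll}, the first expression tends to $k$ at the final collision. By its time-reversed version, the second tends to $0$ at the initial collision. This proves the formula for $P_-$, and the one for $P_+$ follows by symmetry. For the last claim use $\tau_a,\tau_b\le\sqrt{\Delta u\Delta v}\le T_1-T_0$.
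\end{proof}

Let $(u_a,v_a)$ and $(u_b,v_b)$ be the points of $a$ and $b$ at time $0$ on an arc, or at times $0$ and $T^+$ on a half-arc. Evaluate \eqref{P} at $u_b$ and integrate the equation for $q_a$ from $u_a$ to $u_b$. This gives
\begin{equation}\label{Pdata}
P_-=q_a(u_a)+q_b(u_b)+k\int_{u_a}^{u_b}\frac{B'}{R^2}\dd u-\frac k{R(u_b)}-k\int_{v_b}^{v_a}\frac{\alpha'\beta'}{S^2}\dd v.
\end{equation}

\begin{lemma}\label{lem:data}
Every arc with $\theta_a(0)=-\theta_b(0)$ satisfies
\[
\big|P_\pm-m_ae^{\pm\theta_a(0)}-m_be^{\pm\theta_b(0)}\big|\le 2k/d(0).
\]
\end{lemma}

\begin{proof}
Here $u_b-u_a=v_a-v_b=d(0)$. On $[u_a,u_b]$ we have $R\ge v_a-B\ge d(0)$. On $[v_b,v_a]$ we have $S\ge d(0)$ and $\alpha'\beta'\le e^{-2\theta_a(0)-2\theta_b(0)}=1$. So each of the last three terms of \eqref{Pdata} has modulus at most $k/d(0)$, and they do not all have the same sign. The bound for $P_+$ follows by symmetry.
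\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:P}]
a) In view of Lemmata \ref{lem:esc} and \ref{lem:vir} and of boost invariance, it remains to show that every real $\mu_*$ is the mass of an arc. By Lemma \ref{lem:data}, all arcs with $d(0)=1$ and large $\theta_b(0)=-\theta_a(0)$ have $\mu>\mu_*$.

Next consider data at rest, with $d_0:=d(0)\to0$. The arcs have two collisions and stay within $[b(0),a(0)]$. Suppose that $T_1>\varepsilon$ for a fixed $\varepsilon>0$ along a sequence of them. By concavity and convexity, $|\dot a|,|\dot b|\le2d_0/\varepsilon$ on $[0,\varepsilon/2]$. The delays are at most $d_0$, so the advanced term gives $F_a\ge|\kappa_a|/(4d_0^2)$ on $[0,\varepsilon/4]$ for small $d_0$. This contradicts the bound on $\dot a$. Hence $T_1\to0$, and by symmetry $T_0\to0$. By Lemma \ref{lem:vir}, all these arcs have $\mu<\mu_*$ once $d_0$ is small.

Join the two sets of data by a path. Lemma \ref{lem:times} shows that $P$, and hence $\mu$, is continuous on $\Sigma$. Now apply Proposition \ref{prop:ex} to $\Phi=\mu-\mu_*$.

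b) If $T_1=\infty$, there is nothing to extend and $P$ is time-like. Let $T_1<\infty$. The condition on $P$ is necessary by a). If it holds, a) gives an arc with the same $\mu$. After a time reversal, if needed, and a boost, this arc ends in a collision and has the same $P$. Its continuation by reflections can be appended to the half-arc.

For strip data, $v_a=v_b$, $R(u_a)=2|T^-|$ and $S(v_a)=2T^+$. Since $B'/R^2\ge(1/R)'$, equation \eqref{Pdata} gives
\[
P_-\ge q_a(u_a)+q_b(u_b)-m_b|\kappa_b|/|T^-|.
\]
By \eqref{null}, $kI_+(v_a)$ is at most the decrease of $p_a$ between $u_a$ and $u_b$, which is less than $p_a(v_a)$. Hence
\[
p_b(v_b)-m_b|\kappa_b|/T^+<P_+\le p_a(v_a)+p_b(v_b)-m_b|\kappa_b|/T^+.
\]
Under \eqref{cond} both $P_\pm$ are therefore positive. If $b_0$ is constant and $T^+<|\kappa_b|$, then $P_+<0<P_-$ for $\dot a_0$ near $-1$, because $p_a(v_a)\to0$ and $q_a(u_a)\to\infty$ in that limit.
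\end{proof}

\section{Proof of Theorem \ref{thm:coll}}

Move the collision to the origin and set
\[
f(\xi):=-A(-\xi),\qquad g(\zeta):=-\beta(-\zeta),\qquad G:=g^{-1}.
\]
Near $0$, the functions $f,g$ are increasing and convex, and $f(0)=g(0)=0$. The exchange of the two charges exchanges $f$ and $g$. We have
\[
f'=m_a^2/q_a^2,\qquad g'=m_b^2/p_b^2,\qquad R=G-f,\qquad S=f^{-1}-g.
\]
Lemma \ref{lem:coll} gives $f'=(m_a/k)^2R^2(1+O(R))$. Since $f\le\xi f'=O(G^2)$, this becomes
\begin{equation}\label{fprime}
f'(\xi)=(m_a/k)^2\,G(\xi)^2\,e^{O(G(\xi))},
\end{equation}
and the symmetric relation holds for $g'$. We turn these relations into a recursion along a light ray that is reflected back and forth between the charges.

\begin{proof}[Proof of Theorem \ref{thm:coll}]
Fix a small $z_*>0$ with $f(z),g(z)\le z/4$ on $[0,z_*]$. For $z_0\in[f(g(z_*)),z_*]$ put $z_{n+1}=g(z_n)$ for even $n$ and $z_{n+1}=f(z_n)$ for odd $n$. All estimates below are uniform in $z_0$.

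\textbf{Step 1.} Let $E_f(z):=zf'(z)/f(z)\ge1$, and define $E_g$ likewise. Suppose that $1\le\lambda_1\le E_g\le\lambda_2\le\infty$ on $]0,z]$. For $0<\xi'<\xi\le g(z)$, the ratio $G(\xi')/G(\xi)$ then lies between $(\xi'/\xi)^{1/\lambda_1}$ and $(\xi'/\xi)^{1/\lambda_2}$. Integrating \eqref{fprime} yields
\[
(1+2/\lambda_2)e^{-Cz}\le E_f\le(1+2/\lambda_1)e^{Cz}\qquad\text{on }]0,g(z)].
\]
The same holds with $f$ and $g$ exchanged. In particular, $E_f$ and $E_g$ are bounded near $0$.

The function $w(\lambda)=(\lambda-2)/(\lambda+1)$ is Lipschitz in $\log\lambda$ and satisfies $w(1+2/\lambda)=-w(\lambda)/2$. Let $w_n$ be the supremum over $]0,z_n]$ of $|w(E_g)|$ for even $n$, and of $|w(E_f)|$ for odd $n$. Then $w_0\le1$ and $w_{n+1}\le w_n/2+C4^{-n}$. Hence $w_n=O(2^{-n})$.

\textbf{Step 2.} By Step 1 and \eqref{fprime}, for $n\ge1$,
\begin{equation}\label{rec}
z_{n+1}=\frac{m^2}{2k^2}\,z_nz_{n-1}^2\,e^{O(2^{-n})},
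\end{equation}
where $m=m_a$ for odd $n$ and $m=m_b$ for even $n$. For $c_n:=z_{n+1}/z_n^2$ this reads $c_nc_{n-1}=\frac{m^2}{2k^2}e^{O(2^{-n})}$. Dividing consecutive relations, and using that the errors are summable, we get
\[
c_n\asymp2^{n\nu}\quad\text{for odd }n,\qquad c_n\asymp2^{-n\nu}\quad\text{for even }n.
\]
Let $L_n:=-\log z_n$. By \eqref{rec}, $L_{n+1}+L_n=2(L_n+L_{n-1})+O(1)$, so $L_{n+1}+L_n\asymp2^n$ if $z_*$ is small. Also $L_{n+1}-2L_n=-\log c_n=O(n+1)$. Hence $L_n\asymp2^n$.

Every small positive number occurs as some $z_n$ with $n$ odd, and also with $n$ even. Therefore $f'(\xi)\asymp f(\xi)/\xi\asymp\xi|\log\xi|^\nu$, and in the same way $g'(\zeta)\asymp\zeta|\log\zeta|^{-\nu}$. Finally, along $a$ we have $s=(\xi+f(\xi))/2\asymp\xi$ and $1-\dot a^2=4f'/(1+f')^2$, and similarly along $b$.
\end{proof}

\section{Proof of Theorem \ref{thm:many}}

After taking logarithms, \eqref{rec} has the characteristic roots $2$ and $-1$. The second root produces an oscillation which does not decay towards the collision. We excite this oscillation with arcs of high energy, and shift its phase by varying the energy.

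Consider any arc with
\begin{equation}\label{Theta}
d(0)=1,\qquad\theta_b(0)=-\theta_a(0)=\Theta,\qquad L^{1/2}\le\Theta\le L^{2/3}.
\end{equation}
It ends in a collision, since $d$ is concave and $\dot d(0)<0$. Define $f,g,G$ as above. In this section, constants depend only on the masses and charges, and $o(1)$ refers to $L\to\infty$, uniformly over these arcs.

\begin{lemma}\label{lem:unif}
For large $L$ and $0<\xi\le1$,
\[
f(\xi)/\xi\asymp f'(\xi)\asymp\min\{e^{-\Theta},G(\xi)\}^2.
\]
The same holds with $f$ and $g$ exchanged.
\end{lemma}

\begin{proof}
Let $\xi_0$ and $\zeta_0$ belong to the points of $a$ and $b$ at time $0$. Then $\xi_0-g(\zeta_0)=\zeta_0-f(\xi_0)=1$. Moreover, $f'\le e^{-2\Theta}$ on $]0,\xi_0]$ and $g'\le e^{-2\Theta}$ on $]0,\zeta_0]$. So $\xi_0,\zeta_0\in[1,2]$, and for $\xi\le\xi_0$,
\begin{equation}\label{Glow}
G(\xi)\ge\min\{e^{2\Theta}\xi,1\},\qquad f(\xi)\le G(\xi)/2.
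\end{equation}
By \eqref{null}, the value of $q_a$ at $u=-\xi$ is
\[
q_a=m_ae^\Theta+k\int_\xi^{\xi_0}\frac{G'(z)}{(G(z)-f(z))^2}\dd z+k\int_\xi^{\xi_0}\frac{g'(f(z))}{(z-g(f(z)))^2}\dd z.
\]
The first integral lies between $1/G(\xi)-1$ and $4/G(\xi)$. Hence $q_a\ge m_ae^\Theta/2+k/G$. By symmetry $p_b\ge k/f^{-1}$ on $]0,\zeta_0]$, which gives $g'(f(z))\le(m_b/k)^2z^2$. As $g(f(z))\le z/2$, the second integral is bounded. Thus $q_a\asymp e^\Theta+1/G$, which is the claim for $f'$. The claim for $f$ follows by integration, since $\min\{e^{-\Theta},G\}$ is concave and nondecreasing.
\end{proof}

Put $\Theta_j:=\frac35\,2^{-j}L$ for integers $j$.

\begin{lemma}\label{lem:osc}
Let $|\log z+L|\le2L^{3/4}$. Then $\log(f'(z)/z)=O(\Theta)$. If $\Theta=\Theta_j$, then
\[
\log(f'(z)/z)=(-1)^{j+1}\big(\tfrac12+o(1)\big)\Theta.
\]
The same statements hold for $g$.
\end{lemma}

\begin{proof}
Form the sequence $z,\ g^{-1}(z),\ f^{-1}(g^{-1}(z)),\dots$ up to its first term above $e^{-\Theta}$. Such a term exists by \eqref{Glow} and its symmetric version. Label the terms $z_n,\dots,z_0,z_{-1}$, and put $z_{n+1}:=f(z)$ and $L_i:=-\log z_i$. By Lemma \ref{lem:unif}, $f(e^{-\Theta})$ and $g(e^{-\Theta})$ are comparable with $e^{-3\Theta}$. So $\Theta\le L_0\le3\Theta+O(1)$. The same lemma gives
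\[
L_1=L_0+2\Theta+O(1),\qquad L_{i+1}=L_i+2L_{i-1}+O(1)\quad(1\le i\le n).
\]
Consequently,
\begin{align*}
L_{n+1}+L_n&=2^{n+1}(L_0+\Theta+O(1)),\\
L_{n+1}-2L_n&=(-1)^n(2\Theta-L_0)+O(n+1).
\end{align*}
Subtract these equations and use $L_n=(1+o(1))L$ to find
\[
2^{n+1}(L_0/\Theta+1)=(3+o(1))L/\Theta.
\]
In particular, $n=O(\log L)=o(\Theta)$. Hence
\[
\log(f'(z)/z)=2L_n-L_{n+1}+O(1)=(-1)^n(L_0-2\Theta)+o(\Theta),
\]
which is $O(\Theta)$. If $\Theta=\Theta_j$, then $2^{n+1}(L_0/\Theta+1)=(5+o(1))2^j$. Since $2\le L_0/\Theta+1\le4+o(1)$, this forces $n=j$ and $L_0=(\frac32+o(1))\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
Denote the prescribed rapidities by $\theta_a^*,\theta_b^*$. Given an arc with data \eqref{Theta} and a number $|\omega|\le L^{3/4}$, the equations
\[
\xi=e^{-L+\omega}+g(\zeta),\qquad\zeta=e^{-L-\omega}+f(\xi)
\]
have a unique solution in $[0,1]^2$, by the contraction principle. Both $\xi$ and $\zeta$ lie between $e^{-L-|\omega|}$ and $2e^{-L+|\omega|}$. By Lemma \ref{lem:osc}, $f(\xi)$ and $g(\zeta)$ are at most $e^{-(2+o(1))L}$. Thus $\log\xi=-L+\omega+o(1)$ and $\log\zeta=-L-\omega+o(1)$.

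After the boost with parameter $\omega$, the point of $a$ with $u=-\xi$ and the point of $b$ with $v=-\zeta$ are simultaneous, at distance $e^{-L}$. Their rapidities are the prescribed ones exactly if
\[
D_a:=\tfrac12\log f'(\xi)+\omega-\theta_a^*\qquad\text{and}\qquad D_b:=\tfrac12\log g'(\zeta)-\omega+\theta_b^*
\]
both vanish. Lemma \ref{lem:osc} and the hypothesis on $\theta_a^*,\theta_b^*$ give
\[
D_a-D_b=3\omega+O(L^{2/3}),\qquad D_a+D_b=(-1)^{j+1}\big(\tfrac12+o(1)\big)\Theta_j\quad\text{if }\Theta=\Theta_j.
\]
On any rectangle $|\omega|\le L^{3/4}$, $\Theta\in[\Theta_{j+1},\Theta_j]\subset[L^{1/2},L^{2/3}]$, the map $\Phi=(D_a-D_b,\,(-1)^{j+1}(D_a+D_b))$ therefore has the signs required in Proposition \ref{prop:ex}. It is also continuous on $\Sigma$. Indeed, the collision point is continuous because $\dot d\le\dot d(0)<0$ for $t\ge0$. So is the fixed point $(\xi,\zeta)$, and Lemma \ref{lem:times} applies to the velocities. A zero of $\Phi$ gives, after a boost and a translation, an arc with the prescribed data.

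By Lemma \ref{lem:data}, this arc has $\log\mu=\Theta+O(1)$. The intervals $[\Theta_{j+1},\Theta_j]$ with even $j$ are at least $L^{1/2}$ apart, so they give different values of $\mu$. There are $\frac1{12}\log_2L+O(1)$ of them.
\end{proof}

\section{Proof of Theorem \ref{thm:two}}\label{sec:two}

We choose a strip that gives $a$ a short kick of adjustable strength. Near a critical strength, the outgoing velocity of $a$ is very sensitive to its velocity before the kick. Through the two advanced forces, the outgoing motion acts back on that earlier velocity. This feedback produces hysteresis, which is incompatible with uniqueness.

By scaling, only the mass ratio matters. So let $k=-1$, $m_a=\frac32$ and $m_b=1/\varepsilon$ with small $\varepsilon$. After a translation, let $a$ start at rest at $(u,v)=(-1,0)$, and let the strip be $v=B(u)$, $-1\le u\le0$, with $B(0)=0$. Put
\[
\delta:=\varepsilon^3,\qquad u_*:=-\delta-\delta^2,\qquad B':=\psi+h\varphi,\qquad h\in[\tfrac13,3].
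\]
Here $\varphi\ge0$ is smooth, supported in $[u_*,-\delta]$, and has integral one. The function $\psi>0$ is smooth, with integral at most $\varepsilon$ and $\psi(0)=(100\varepsilon)^{-2}$. These are strip data with $q_b=100$ at the end of the strip. By \cite{DH}, each $h$ admits a half-arc with $T_1=\infty$.

For any such half-arc and $v\ge0$ let
\begin{align*}
W(v)&:=\int_0^v\frac{\alpha'\beta'}{S^2}\dd v',\\
Z(v)&:=\int_0^{\beta(v)}\frac{A'}{R^2}\dd u=\frac1{A(0)}-\frac1{R(\beta(v))}+\int_0^{\beta(v)}\frac{B'}{R^2}\dd u.
\end{align*}
Equations \eqref{null} give
\begin{equation}\label{like}
q_a(u)=\frac32-W(A(u))-\int_{-1}^u\frac{B'}{R^2}\dd u',\qquad q_b(v)=100+W(v)+Z(v).
\end{equation}
The function $A$ is convex and $A(u)\ge1+u$. Hence $R\ge\frac13$ on $[-1,0]$. From $q_a(\beta(v))>0$ and $A(\beta(v))\ge v$ we get $W+Z\le\frac32+1$. Thus
\begin{equation}\label{qb}
\beta'=\varepsilon^2q_b^2,\qquad100\le q_b\le102.5.
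\end{equation}

\begin{lemma}\label{lem:hyst}
For small $\varepsilon$, every such half-arc has $A(0)<2$ if $h=\frac13$, and $A(0)>3$ if $h=3$. If $A(0)=\ell\in\{2,3\}$, then
\begin{equation}\label{hyst}
\frac h{1+h}=\frac12-\frac1{99+1/\ell}+o(1)
\end{equation}
as $\varepsilon\to0$, uniformly over these half-arcs.
\end{lemma}

\begin{proof}
On $[-1,0]$, the function $w(u):=W(A(u))$ satisfies
\begin{equation}\label{w}
w'=\frac{\varepsilon^2q_b(A)^2}{(\beta(A)+|u|)^2}.
\end{equation}
For $u\le-\varepsilon$ this gives $w=O(\varepsilon)$. Hence $q_a=\frac32+O(\varepsilon)$ there, and $A(-\varepsilon)=1+O(\varepsilon)$. For $u\ge-\varepsilon$ we have $\beta(A)\ge100^2\varepsilon^2(1-\varepsilon)$, so $w(0)\le1.025^2+o(1)$ and $w(0)-w(u_*)=O(\varepsilon)$. It follows that $q_a(u_*)\ge0.4$, and therefore $A(u_*)=1+O(\varepsilon)$. Now \eqref{qb} and \eqref{w} also give $w(0)\ge1.025^{-2}+o(1)$. So $0.9\le w(0)\le1.1$.

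The contribution of $\psi$ to \eqref{like} is $O(\varepsilon)$. Integrating the contribution of $h\varphi$ gives
\begin{equation}\label{kick}
q_a(0)\ge\frac32-w(0)-\frac h{1+h}+o(1),
\end{equation}
with equality if $A(-\delta)=1+o(1)$. The latter holds whenever $A(0)\le3$, because convexity then gives $A'\le3/\delta$ on $[u_*,-\delta]$. For $h=\frac13$, \eqref{kick} gives $q_a(0)\ge0.1$, so $A(0)=1+O(\varepsilon)$. For $h=3$, equality in \eqref{kick} would make $q_a(0)$ negative, so $A(0)>3$.

Now let $A(0)=\ell\in\{2,3\}$. Then $A'(0)\ge1/(2\delta)$, and so $q_a(0)=o(1)$. For $0\le v\le\frac32$,
\[
R(\beta(v))\ge\ell+A'(0)\beta(v)-v\ge\tfrac12+v/\varepsilon.
\]
The second formula for $Z$ shows that $Z(v)=1/\ell+O(\sqrt\varepsilon)$ for $\sqrt\varepsilon\le v\le\frac32$. Put $Q:=100+1/\ell$. Then $q_b=Q+o(1)$ on $[\sqrt\varepsilon,A(-\varepsilon)]$. On $[-\varepsilon,u_*]$ we therefore have $\beta(A)=(1+o(1))\varepsilon^2Q^2$, and \eqref{w} becomes
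\[
\frac{w'}{(Q+w)^2}=(1+o(1))\frac{\varepsilon^2}{(\varepsilon^2Q^2+|u|)^2}.
\]
Integration gives $1/Q-1/(Q+w(0))=1/Q^2+o(1)$, that is, $w(0)=1+1/(Q-1)+o(1)$. Equality in \eqref{kick} now yields \eqref{hyst}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Fix a small $\varepsilon$. We first show that the half-arcs with $T_1=\infty$ and $h\in[\frac13,3]$ form a compact family. We have $q_a\le\frac32$ and \eqref{qb}. For $k=-1$ all terms of $P_+$ in \eqref{P} are positive. Evaluating $P_+$ at $v=0$ bounds it uniformly in $h$, because
\[
I_+(0)\le\max_{[-1,0]}B'\cdot\Big(\frac1{R(-1)}+\int_{-1}^0\frac{B'}{R^2}\dd u\Big)\le\frac92\max_{[-1,0]}B'.
\]
So $p_a$ and $1/S$ are uniformly bounded. Thus the speeds stay away from one, the distances stay away from zero, and the forces are bounded. By the Arzel\`a-Ascoli theorem, any sequence of these half-arcs has a subsequence that converges locally in $C^1$. The limit is a half-arc with $T_1=\infty$ for the limiting value of $h$.

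Suppose that the half-arc were unique for every $h$. Then $A(0)$ would depend continuously on $h$. By Lemma \ref{lem:hyst}, there would be $h_2<h_3$ with $A(0)=2$ at $h_2$ and $A(0)=3$ at $h_3$. But the main term on the right of \eqref{hyst} is strictly decreasing in $\ell$, so $h_2>h_3$ for small $\varepsilon$. This is a contradiction.
\end{proof}

\end{document}
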